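\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Shkredov's theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathsf E}

\title{A short proof of Shkredov's energy bound for subsets of varieties, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a $d$-dimensional subvariety of an algebraic group over a finite field, and let $t$ be the size of the largest coset of an algebraic subgroup in $V$. Shkredov proved that every $A\subseteq V$ with $|A|\ge t^{1+\varepsilon}$ has multiplicative energy $O(|A|^{3-\delta})$. His proof uses Gowers norms and the non-commutative Balog--Szemer\'edi--Gowers theorem. We give a short direct proof, based on B\'ezout's inequality and distances in a graph. It yields $\E(A)\ll |A|^3(t/|A|)^{1/d}$ with an explicit constant. The exponent $1/d$ is optimal; the previous exponent was exponentially small in $d$.
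\end{abstract}

\section{Introduction}

Let $F=\F_q$, and let $G$ be an algebraic group over $F$, closed in affine or projective $n$-space. We identify closed sets with their points over $\overline F$ and write $X(F)$ for the set of $F$-points of $X$. The degree of a closed set is the sum of the degrees of its irreducible components over $\overline F$.

Let $V\subseteq G$ be a closed set defined over $F$, possibly reducible, of dimension $d\ge1$. (If $d=0$, then $|V|=\deg V$ and there is nothing to prove.) For a nonempty set $A\subseteq V(F)$ put
\[
r(g)=\#\{(a,b)\in A^2: ga=b\},\qquad \E(A)=\sum_g r(g)^2 .
\]
Thus the \emph{energy} $\E(A)$ counts the solutions of $a_1a_2^{-1}=a_3a_4^{-1}$ in $A$.

\begin{known}[{\cite[Theorem 1]{Sh}}]
Let $\Gamma$ be a largest algebraic subgroup of $G(F)$ that has a coset contained in $V$. If $q$ is sufficiently large and $|A|\ge|\Gamma|^{1+\varepsilon}$, then $\E(A)\ll|A|^{3-\delta}$, where $\delta=\delta(\varepsilon,d)>0$. In particular, such a bound holds for $V(F)$ itself if and only if $V$ contains no coset of an algebraic subgroup of size $\Omega(|V(F)|)$.
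\end{known}

The implied constant depends on $n$ and on the dimensions and degrees of $V$ and $G$. The group law is understood to have bounded degree, as it does for matrix groups. This convention is implicit in \cite{Sh} and is necessary; see Section~\ref{s:rem}.

\paragraph{Previous work.}
The only proof we know of is the original one. It first bounds the Gowers $U^{d+1}$ norm of $A$, using the Lang--Weil estimate and the stabilizers of the components of iterated intersections of translates of $V$. It then passes to the energy through inequalities between Gowers norms and, for non-abelian $G$, the non-commutative Balog--Szemer\'edi--Gowers theorem. For abelian $G$ it gives $\E(A)\ll|A|^3(t/|A|)^{c_d}$, with $t=|\Gamma|$ and $c_d$ of order $2^{-d}$ \cite[Corollary 9]{Sh}. For general $G$ the exponent is not made explicit.

Jing and Wu \cite{JW} recently proved near-optimal energy bounds on surfaces in $\mathbb R^3$, and Hu \cite{Hu} extended their method to real varieties of higher dimension. These proofs use polynomial partitioning and do not apply over finite fields. Milojevi\'c, Sudakov and Tomon \cite{MST} proved sharp point--variety incidence bounds over any field, assuming that the incidence graph contains no $K_{s,s}$. That assumption is not available here: a product of two parabolas contains large sumsets, although in odd characteristic it contains no nontrivial coset.

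\paragraph{What is new.}
From now on let
\begin{align*}
t&=\max\{|H(F)| : H\le G\text{ closed, connected, defined over }F,\ Ha\subseteq V\text{ for some }a\in V(F)\},\\
D&=\max\{\deg(xVy),\ \deg(xV^{-1}y) : x,y\in G\}.
\end{align*}
Since $Ha=a(a^{-1}Ha)$, left and right cosets give the same $t$. We have $1\le t\le|\Gamma|$, whether or not disconnected groups are allowed for $\Gamma$.

The number $D$ is bounded in terms of the parameters above. Indeed, by B\'ezout's inequality, a map given by forms of degree at most $m$ multiplies the degree of a $d$-dimensional variety by at most $m^d$. So $D\le m^{3d}\deg V$ if multiplication and inversion are locally given by such forms. For $G\le\mathrm{GL}_m$, where translations are linear, $D\le m^d\deg V$. For the additive group of affine space, $D=\deg V$.

\begin{theorem}\label{main}
For every $q$ and every nonempty $A\subseteq V(F)$,
\begin{equation}\label{e:moment}
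\sum_g r(g)^{d+1}\le 2^dD^{d+1}\,t\,|A|^{d+1},
\end{equation}
and consequently
\begin{equation}\label{e:energy}
\E(A)\le 2D^{1+1/d}\,|A|^3\left(\frac t{|A|}\right)^{1/d}.
\end{equation}
\end{theorem}

If $|A|\ge|\Gamma|^{1+\varepsilon}$, then $t/|A|\le|A|^{-\varepsilon/(1+\varepsilon)}$. So \eqref{e:energy} gives Shkredov's bound, for all $q$, with
\[
\delta=\frac{\varepsilon}{(1+\varepsilon)\,d}.
\]

Section~\ref{s:proof} contains the whole proof of Theorem~\ref{main}. It uses no Gowers norms, no Balog--Szemer\'edi--Gowers theorem and no point counting, and it treats abelian and non-abelian groups alike. Section~\ref{s:crit} deduces the last sentence of Shkredov's theorem. Section~\ref{s:rem} shows that the exponent $1/d$ is optimal for every $d$.

The walks in Lemma~\ref{cover} are inspired by the ``escape from subvarieties'' of Eskin, Mozes and Oh \cite{EMO}, although we need no bound on the escape time. Cutting down a variety one dimension at a time is a familiar way of counting \cite{LP,MST}, and the degree bookkeeping in \eqref{e:weight} goes back to Heintz and Schnorr \cite{HS}.

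\section{Proof of Theorem \ref{main}}\label{s:proof}

A closed set is defined over $F$ exactly when it is invariant under the Frobenius map; we call such sets \emph{$F$-closed}. An $F$-closed set is \emph{$F$-irreducible} if it is not the union of two proper $F$-closed subsets, or equivalently if Frobenius permutes its components transitively. A proper $F$-closed subset of an $F$-irreducible set has smaller dimension.

We use B\'ezout's inequality: $\deg(X\cap T)\le\deg X\cdot\deg T$ for closed sets $X,T$ (\cite[Theorem 1]{He}, \cite[Example 12.3.1]{Fu}). Define the \emph{weight} of a closed set $Y$ by
\[
w(Y)=\sum_Z D^{\dim Z}\deg Z,
\]
where $Z$ runs over the irreducible components of $Y$ over $\overline F$. For any family of closed sets $T_i$ of degree at most $D$,
\begin{equation}\label{e:weight}
w\Bigl(Y\cap\bigcap_i T_i\Bigr)\le w(Y).
\end{equation}
Indeed, the intersection equals a finite subintersection, so it suffices to consider a single $T$. Each component $Z$ either lies in $T$, or is replaced by components of smaller dimension and of total degree at most $D\deg Z$.

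Write $N=|A|$. The idea is as follows. If $g\in Y$ and $ga=b$, then $g$ lies in $Y\cap Va^{-1}$, which is smaller than $Y$ unless $Ya\subseteq V$. The next lemma shows that, unless $Y$ is small, one of the two points $a,b$ always confines $g$ to a smaller set.

\begin{lemma}\label{cover}
Let $Y\subseteq G$ be $F$-irreducible with $|Y(F)|>t$. Then there are $2N$ proper $F$-closed subsets $Y_v$ of $Y$, indexed by $v\in A\times\{\pm1\}$, such that $w(Y_v)\le w(Y)$ and every $g\in Y$ lies in $Y_v$ for at least $r(g)$ indices $v$.
\end{lemma}

\begin{proof}
Form an undirected graph on $G\times\{\pm1\}$ by joining $(x,\sigma)$ to $(y^\sigma x,-\sigma)$ for every $y\in Y$. Call $(x,\sigma)$ an \emph{exit} if $x\notin V$, and let $\ell(x,\sigma)$ be the distance from $(x,\sigma)$ to the nearest exit. For $v=(a,\sigma)\in A\times\{\pm1\}$, let $Y_v$ be the set of steps from $v$ that do not lead closer to an exit:
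\[
Y_v=\{y\in Y:\ \ell(y^\sigma a,-\sigma)\ge\ell(v)\}.
\]

\emph{Each $g\in Y$ is covered $r(g)$ times.} If $ga=b$ with $a,b\in A$, then the step $g$ leads from $(a,1)$ to $(b,-1)$, and also back. It cannot decrease $\ell$ in both directions, so $g\in Y_{(a,1)}$ or $g\in Y_{(b,-1)}$. The $r(g)$ pairs $(a,b)$ have distinct $a$'s and distinct $b$'s, so they give $r(g)$ distinct indices.

\emph{$Y_v$ is $F$-closed and $w(Y_v)\le w(Y)$.} Let $U$ be the union of the alternating products $\cdots Y^{-\sigma}Y^{\sigma}Y^{-\sigma}$ with fewer than $\ell(v)$ factors, the empty product being $\{1\}$. We have $y\in Y_v$ exactly when no walk of length less than $\ell(v)$ from $(y^\sigma a,-\sigma)$ ends at an exit, that is, when $Uy^\sigma a\subseteq V$. Hence
\[
Y_v=Y\cap\bigcap_{u\in U}(u^{-1}Va^{-1})^\sigma .
\]
This set is closed, and it is Frobenius-invariant because $Y$, $U$, $V$ and $a$ are. By \eqref{e:weight}, its weight is at most $w(Y)$.

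\emph{$Y_v$ is proper.} Since $a\in V$, we have $\ell(v)\ge1$. If $\ell(v)$ is finite, then the first step of a shortest path to an exit is not in $Y_v$. Suppose that $\ell(v)=\infty$. Pick $y_0\in Y(F)$ and put $S=y_0^{-\sigma}Y^\sigma$. For any $s\in S\cup S^{-1}$, two steps lead from $(x,\sigma)$ to $(sx,\sigma)$. Therefore $\langle S\rangle a\subseteq V$, and the Zariski closure $H$ of $\langle S\rangle$ is an $F$-closed subgroup with $Ha\subseteq V$. Its identity component $H^\circ$ and the complement $H\setminus H^\circ$ are both $F$-closed. As $S$ is $F$-irreducible and contains $1$, it lies in $H^\circ$. Thus $|Y(F)|=|S(F)|\le|H^\circ(F)|\le t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $k\ge0$ that every $F$-closed $Y\subseteq G$ of dimension at most $k$ satisfies
\begin{equation}\label{e:ind}
\sum_{g\in Y(F)}r(g)^k\le t\,w(Y)\,(2N)^k .
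\end{equation}
For $k=0$ the left side is $|Y(F)|\le w(Y)$. Let $k\ge1$. The weight is additive over the $F$-irreducible components, so we may assume that $Y$ is $F$-irreducible. If $|Y(F)|\le t$, then \eqref{e:ind} follows from $r(g)\le N$. Otherwise Lemma~\ref{cover} and the induction hypothesis give
\[
\sum_{g\in Y(F)}r(g)^k\le\sum_v\ \sum_{g\in Y_v(F)}r(g)^{k-1}\le 2N\cdot t\,w(Y)\,(2N)^{k-1}.
\]
This proves \eqref{e:ind}.

Each $g$ lies in $Va^{-1}$ for at least $r(g)$ elements $a\in A$, and $w(Va^{-1})\le D^{d+1}$. Hence
\[
\sum_g r(g)^{d+1}\le\sum_{a\in A}\ \sum_{g\in (Va^{-1})(F)}r(g)^d\le N\cdot t\,D^{d+1}(2N)^d,
\]
which is \eqref{e:moment}. Finally $\sum_g r(g)=N^2$, so H\"older's inequality gives
\[
\E(A)\le\Bigl(\sum_g r(g)\Bigr)^{1-1/d}\Bigl(\sum_g r(g)^{d+1}\Bigr)^{1/d}\le 2D^{1+1/d}\,t^{1/d}N^{3-1/d}.\qedhere
\]
\end{proof}

\section{The criterion for $V$ itself}\label{s:crit}

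Let $M=|V(F)|\ge1$. If $V(F)$ contains a coset of size $\Omega(M)$, then that coset alone contributes $\Omega(M^3)$ to the energy, so there is no power saving. The converse is the following corollary. In this section, implied constants depend only on $n$ and $D$.

\begin{corollary}
Either $t\gg M$, or $\E(V(F))\ll M^{3-1/d^2}$.
\end{corollary}

\begin{proof}
We may assume that $q$ is large, since otherwise $M\ll1$. Two standard point counts show that $t$ and $M$ are comparable to integer powers of $q$.

A connected algebraic group of dimension $h$ over $F$ has between $(\sqrt q-1)^{2h}$ and $(\sqrt q+1)^{2h}$ points over $F$ \cite[Proposition 3.1]{LP}. So $t\asymp q^h$ for an integer $h\le d$.

By Lang--Weil \cite{LW}, an absolutely irreducible variety over $F$ of dimension $e$ and bounded degree has $q^e+O(q^{e-1/2})$ points over $F$. If a component $Z$ of $V$ is not defined over $F$, replace it by the components of its intersection with its Frobenius image. This keeps the $F$-points and lowers the dimension. After at most $d+1$ rounds we have, by B\'ezout's inequality, $O(1)$ absolutely irreducible varieties over $F$ of degree $O(1)$. So $M\asymp q^e$ for an integer $e\le d$.

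If $h\ge e$, then $t\gg M$. Otherwise $t/M\ll q^{-1}\ll M^{-1/d}$, and we apply \eqref{e:energy} to $A=V(F)$.
\end{proof}

This completes the proof of Shkredov's theorem.

\section{Remarks}\label{s:rem}

\paragraph{The exponent is optimal.}
Let $q=p$ be prime, let $G$ be the additive group of affine $(d+1)$-space, and let $V=\{x_0x_1\cdots x_d=1\}$, so that $D=d+1$. Every coset of a nontrivial subgroup of $\F_p^{d+1}$ contains a line, and every line contains a point with a zero coordinate. Hence $t=1$. For $A=V(\F_p)$ we have $|A|=(p-1)^d$, and the Cauchy--Schwarz inequality gives
\[
\E(A)\ge |A|^4/p^{d+1}\ge2^{-d-1}|A|^{3-1/d}.
\]
Letting $p\to\infty$ shows that $1/d$ in \eqref{e:energy} cannot be replaced by a larger number.\footnote{Corollary 9 in the arXiv version of \cite{Sh} prints $c_d=1/(2^{d+1}-d-5)$ for $d\ge2$. This is a slip: the two inequalities combined there give $c_d=1/(2^{d+1}-d-2)$, and the example above rules out the printed value $c_2=1$.}

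\paragraph{Arbitrary subgroups.}
If $A\subseteq V(F)$ is a coset of any subgroup of $G(F)$, then $\sum_g r(g)^{d+1}=|A|^{d+2}$. So \eqref{e:moment} gives $|A|\le2^dD^{d+1}t$. This is \cite[Corollary 3]{Sh} with an explicit constant.

\paragraph{Other fields.}
Section~\ref{s:proof} works for finite sets $A$ over any perfect field, with the Galois group in place of Frobenius, provided that $t<\infty$. In particular, if the field is algebraically closed and $V$ contains no coset of positive dimension, then $\E(A)\le2D^{1+1/d}|A|^{3-1/d}$ for every finite $A\subseteq V$.

\paragraph{The degree of the group law.}
The proof in \cite{Sh} assumes control of the degrees of translates when it uses $\deg(V\cap gV)\le(\deg V)^2$. No proof can do without some such assumption. Take $q=p$ prime, $2\le k<p$ and $f(x)=(x-1)\cdots(x-k)$. Let $G$ be the affine plane, with addition transported by the map $(x,y)\mapsto(x,y-f(x))$. The line $V=\{y=0\}$ corresponds to the graph of $f$, whose $p$ rational points do not form a coset. Thus $t=\deg V=\deg G=1$. But $A=\{(1,0),\dots,(k,0)\}$ is an arithmetic progression in $G$, so $\E(A)\gg|A|^3$.

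\end{document}
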